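\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\OCH}{OCH}
\newcommand{\Expose}{\textnormal{\textsc{Expose}}}

\title{A Simpler Proof for the\\ Instance-Optimal Imprecise Convex Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a family of $n$ planar regions, each hiding one point of a sequence $P$.
A \emph{retrieval} reveals the point of one region. Let $r(F,P)$ be the fewest
retrievals that determine which points lie on the convex hull of $P$, and in which
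order. De Berg, van der Hoog, Rotenberg, Rutschmann, and Wong showed that arbitrarily
overlapping $k$-gons can be preprocessed so that the hull is reconstructed with
$\Theta(r(F,P))$ retrievals, at $O(k\log^3(kn))$ time per retrieval.

We give a short proof of this theorem. We discard all vertices that lie below every
possible hull, sort the others, and repair the sorted list using a single test on three
consecutive regions. The proof needs no witness sets and no classification of hull
edges, and it uses a dynamic convex hull only as a black box. It also gives better
bounds: $O(kn)$ space, $O(kn\log^2(kn))$ preprocessing time, and $O(k\log^2(kn))$ time
per retrieval.
\end{abstract}

\section{Introduction}

A rough location of a point is often cheap to obtain, while its exact location is
expensive. One would then like to compute a geometric structure while paying for as few
exact locations as possible. We consider this question for the planar convex hull, in
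the preprocessing model of Held and Mitchell~\cite{HM08}.

\paragraph{Imprecise geometry.}
The input consists of regions $F=(R_1,\dots,R_n)$ and hidden points $P=(p_1,\dots,p_n)$
with $p_i\in R_i$. An algorithm first preprocesses $F$. It then \emph{retrieves} points
until the order of the indices along the hull no longer depends on the points that are
still hidden.

\paragraph{Worst-case results.}
If the regions are disjoint unit disks, then after $O(n\log n)$ preprocessing one can
build a triangulation of $P$, and hence its hull, in linear time~\cite{HM08,LS10}. These
algorithms retrieve every point, even when a few would do.

\paragraph{Instance-optimality.}
Let $r(F,P)$ be the size of a smallest set of retrievals that determines the hull. An
algorithm is \emph{instance-optimal} if it makes $O(r(F,P))$ retrievals on every input.
We also want its running time to be nearly proportional to $r(F,P)$. This is the hard
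part, since one retrieval can settle the status of $\Theta(n)$ regions and there is no
time to visit them.

\paragraph{Prior instance-optimal work.}
Bruce, Hoffmann, Krizanc, and Raman~\cite{BHKR05} achieve $3r(F,P)$ retrievals, without
a bound on the running time. They repeatedly retrieve a \emph{witness}: a small set of
regions of which every correct algorithm must retrieve at least one. Logarithmic time
per retrieval is known for sorting~\cite{HKLS19} and for Pareto
fronts~\cite{HKLS22,Pareto26}.

For convex hulls, polylogarithmic time per retrieval is the main theorem of de Berg, van
der Hoog, Rotenberg, Rutschmann, and Wong~\cite{BHRRW25}. They identify four kinds of
witnesses along the hull of the regions. To find these, they attach four search trees to
each node of a dynamic convex hull structure. To make the time linear in $k$, they add a
fifth tree per node and $O(\log n)$ further dynamic hulls. We know of no other proof of
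their theorem.

\paragraph{Our contributions.}
We prove the theorem of~\cite{BHRRW25} for overlapping simple $k$-gons, in the same
model and with all degeneracies allowed, and we save a logarithmic factor
(Theorem~\ref{thm:main} and Table~\ref{tab:results}).

The idea is to work upwards from the lowest position that the hull can have, which we
call the \emph{floor}. Vertices below the floor can be ignored. If the remaining
vertices, read from left to right, belong to regions that are certain to form a convex
chain, then we are done. Otherwise three consecutive regions fail this test, and we
raise the floor to the true hull at that place. The key fact (Lemma~\ref{lem:cold}) is
that an optimal set of retrievals changes the lowest possible hull only beneath
$4r(F,P)$ edges of the true hull. Everywhere else, the floor computed during
preprocessing is already high enough.

We make at most $62r(F,P)$ retrievals. The theorem of~\cite{BHRRW25} leaves this constant
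unspecified, but its proof gives the better value~$3$. That paper also has an extension
to disks, which we do not treat.

Several ingredients have precedents. The initial floor bounds the intersection of all
possible hulls, studied by Nagai and Tokura~\cite{NT00}. L\"offler and
Raichel~\cite{LR25} use this intersection to discard disks, and they also reconstruct
the hull from a precomputed sequence of regions. An analysis without witnesses was given
for Pareto fronts in~\cite{Pareto26}. Appendix~\ref{app:related} has details and further
credits.

\begin{table}[t]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Space & Preprocessing & Retrievals & Reconstruction time & Source\\
\midrule
$O(kn)$ & $O(k^2n\log^3(kn))$ & $\Theta(r)$ & $O(rk^2\log^3(kn))$ & \cite{BHRRW25}\\
$O(kn\log n)$ & $O(kn\log^3(kn))$ & $\Theta(r)$ & $O(rk\log^3(kn))$ & \cite{BHRRW25}\\
$O(kn)$ & $O(kn\log^2(kn))$ & $\Theta(r)$ & $O(rk\log^2(kn))$ & Thm.~\ref{thm:main}\\
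\bottomrule
\end{tabular}
\caption{Convex hull reconstruction for $n$ overlapping $k$-gons, where $r=r(F,P)$.}
\label{tab:results}
\end{table}

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the model and states the classical results we use.
Section~\ref{sec:strategy} gives the algorithm and bounds its retrievals.
Section~\ref{sec:program} bounds its running time.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{BHRRW25}, on a real RAM. Each region is a point or a closed
simple polygon with at most $k$ vertices, and we put $m=kn$. Regions may overlap, and
points may coincide or be collinear. The coordinates of a point $p$ are $x(p)$ and
$y(p)$. A set lies \emph{strictly left} of another if each of its $x$-coordinates is
smaller than each $x$-coordinate of the other.

\paragraph{Retrievals.}
A \emph{realisation} $P'\sim G$ of a family $G$ picks one point from each region.
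Throughout, $F$ is the original family and $P\sim F$ is the true realisation. Retrieving
a polygon $R_i$ turns it into the point region $\{p_i\}$, and $F\odot B$ is the result
of retrieving all polygons in $B$. We write $G$ for the algorithm's current family, so
$P\sim G$ always holds. Coinciding point regions of $G$ count as one region that carries
several indices.

\paragraph{Upper quarter convex hull.}
As in~\cite{BHRRW25}, all definitions and theorems concern the upper quarter of the
hull; rotating the input gives the other three. For a finite nonempty point set $Q$,
this quarter $\CH(Q)$ is the graph of the concave function
\begin{equation}\label{eq:hull}
 f_Q(x)=\min_{-1\le\tau\le1}\Big(\tau x+\max_{q\in Q}\big(y(q)-\tau x(q)\big)\Big).
\end{equation}
It consists of a ray of slope $1$, the part of the upper hull with slopes in $[-1,1]$,
and a ray of slope $-1$. At the far ends of the rays we place two symbolic
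\emph{sentinels} $p_0$ and $p_{n+1}$. They belong to every point set and family and lie
on every hull, but they do not enter~\eqref{eq:hull}. The segments $p_0q$ and $qp_{n+1}$
are the rays from $q$ that go left with slope $1$ and right with slope $-1$.

No segment between two points of $Q$ rises above $\CH(Q)$. Every maximiser
in~\eqref{eq:hull} lies on $\CH(Q)$, so deleting points strictly below $\CH(Q)$ does not
change it.

\paragraph{Vertices and edges.}
An \emph{edge} $st$ of $\CH(Q)$ joins two consecutive distinct points of $Q$ on
$\CH(Q)$. In particular, no point of $Q$ lies in its relative interior. Its \emph{slab}
is the interval $[x(s),x(t))$, and the edge \emph{above} $x$ is the one whose slab
contains $x$.

Let $V(G)$ be the multiset of vertices of the regions of $G$, each labelled with its
region. A point region has one vertex. The \emph{outer hull} of $G$ is
$\OCH(G)=\CH(V(G))$, and its \emph{inner hull} is the graph of
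\[
 g_G(x)=\min_{P'\sim G}f_{P'}(x).
\]
The minimum exists by compactness. For every $P'\sim G$, the curve $\CH(P')$ lies on or
above the inner hull and on or below the outer hull.

\paragraph{Reconstruction algorithms.}
A realisation $P'$ orders the indices $0,\dots,n+1$ partially: $a\prec b$ if $p'_a$ and
$p'_b$ lie on $\CH(P')$ and $x(p'_a)<x(p'_b)$. Because of the sentinels, this order also
records which points lie on the hull. A family is \emph{finished} if all its
realisations give the same order, and $r(F,P)$ is the smallest size of a set $B$ for
which $F\odot B$ is finished. A reconstruction algorithm must reach a finished family.
Since the hull may have far more than $r(F,P)$ points, it is returned as a balanced
search tree, as in~\cite{BHRRW25}.

\subsection{Dynamic hulls and envelopes}

\begin{fact}[Overmars and van Leeuwen~\cite{OvL81}]\label{fact:ovl}
The corners of the upper hull of at most $m$ points can be maintained in a balanced
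search tree, using $O(m)$ space and $O(\log^2m)$ worst-case time per insertion or
deletion. Given search trees on two upper hulls of size at most $m$ that are separated
by a vertical line, their upper common tangent can be found in $O(\log m)$ time.
\end{fact}

\begin{fact}[Hart and Sharir~\cite{HS86}]\label{fact:hs}
The upper envelope of $m$ line segments has $O(m\,\alpha(m))$ linear pieces, where
$\alpha$ is the inverse Ackermann function.
\end{fact}

\section{Defects and an instance-optimal reconstruction strategy}\label{sec:strategy}

Besides $G$, the algorithm keeps a piecewise linear function $\varphi$, the
\emph{floor}. Initially $\varphi=g_F$. Later, $\varphi$ need not be continuous.

\begin{definition}[Live vertex]
A vertex $v\in V(G)$ is \emph{live} if $y(v)\ge\varphi(x(v))$. Sentinels are always
live. The list $\Lambda$ holds the live vertices, sorted by $x$-coordinate, then by
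$y$-coordinate, then by label. A \emph{block} is a maximal run of vertices in $\Lambda$
with the same label.
\end{definition}

\begin{definition}[Cap, defect]
Three regions form a \emph{cap} if every choice of points $p,q,s$ from them, in this
order, satisfies $x(p)<x(q)<x(s)$ and
$\operatorname{slope}(pq)\ge\operatorname{slope}(qs)$. The second condition says that
$q$ lies on or above $ps$. A \emph{defect} is a triple of vertices, one from each of
three consecutive blocks, whose regions do not form a cap.
\end{definition}

Algorithm~\ref{alg:main} repairs defects in any order. We call a pass through its main
loop a \emph{round}, and a pass through the loop of \Expose{} a \emph{step}. Each step
retrieves one or two polygons, so every call of \Expose{} ends.

\begin{algorithm}[ht]
\caption{Reconstruction by raising the floor.}\label{alg:main}
\textsc{Reconstruct}:
\begin{algorithmic}
\WHILE{$\Lambda$ has a defect $(u,v,w)$}
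 \STATE Retrieve the polygons among the three regions of $u$, $v$, and $w$
 \STATE Call $\Expose(x(q))$ for each $q\in\{u,v,w\}$ that is not a sentinel
\ENDWHILE
\RETURN $\Lambda$
\end{algorithmic}
\medskip
$\Expose(x)$:
\begin{algorithmic}
\WHILE{the edge $st$ of $\OCH(G)$ above $x$ has an endpoint at a polygon vertex}
 \STATE For each such endpoint, choose one polygon of $G$ with a vertex there
 \STATE Retrieve the chosen polygons
\ENDWHILE
\STATE On the slab of $st$, replace the graph of $\varphi$ by $st$
\end{algorithmic}
\end{algorithm}

\subsection{Proving correctness}

\begin{lemma}\label{lem:floor}
At all times, $g_F\le\varphi\le g_G$. From the end of a call $\Expose(x)$ onwards,
$\varphi=f_P$ on the slab of the edge of $\CH(P)$ above $x$.
\end{lemma}

\begin{proof}
The inequalities hold initially, and a retrieval cannot decrease $g_G$. When \Expose{}
changes the floor, $s$ and $t$ are point regions and so belong to every $P'\sim G$.
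Hence $st$ lies on or below $\CH(P')$. As an edge of $\OCH(G)$, it also lies on or above
$\CH(P')$. So every change sets $\varphi$ equal to $g_G=f_P$ on the slab of $st$. Since
$s$ and $t$ are points of $P$ on $\CH(P)$, this slab contains the slab of the edge of
$\CH(P)$ above $x$.
\end{proof}

\begin{lemma}\label{lem:correct}
If $\Lambda$ has no defect, then $G$ is finished, and the blocks of $\Lambda$ list the
regions on the hull from left to right.
\end{lemma}

\begin{proof}
Let $P'\sim G$. If a region has no live vertex, then all its vertices lie strictly below
$\CH(P')$ by Lemma~\ref{lem:floor}. As $f_{P'}$ is concave, so does the whole region. We
may therefore delete the points of these regions without changing $\CH(P')$.

Now list the points of the remaining regions in block order. Any three consecutive
blocks form a cap. So the $x$-coordinates strictly increase, and the slopes between
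consecutive points are non-increasing, starting at $1$ and ending at $-1$. This chain is
thus $\CH(P')$, and its order does not depend on $P'$.
\end{proof}

\subsection{Proving instance-optimality}

Write $r=r(F,P)$. Fix a set $B^*$ of $r$ polygons such that $F^*=F\odot B^*$ is
finished, and call these polygons \emph{essential}. Let $R_i^*$ be the region of $F^*$
with index $i$. Let $H$ be the set of indices on the hull, which is the same for all
realisations of $F^*$, including $P$.

\begin{observation}\label{obs:contained}
If the region of $G$ with index $i$ is not an essential polygon, then it is contained in
$R_i^*$. Indeed, it is either $\{p_i\}$ or $R_i^*$ itself.
\end{observation}

\begin{lemma}\label{lem:finished}
The family $F^*$ has the following properties.
\begin{enumerate}
\item[(i)] If $i\notin H$ and $q\in R_i^*$, then $y(q)<g_{F^*}(x(q))\le f_P(x(q))$.
\item[(ii)] If $a,b\in H$ are distinct, then one of $R_a^*$ and $R_b^*$ lies strictly
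left of the other, or both are the same single point.
\item[(iii)] If $a\prec b\prec c$, then $R_a^*,R_b^*,R_c^*$ form a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hull of any $P'\sim F^*$ is the hull of its points with indices in $H$. Moving
$p'_i$ to $q$ thus leaves it unchanged, and $q$ lies strictly below it as $i\notin H$.

(ii) Any $p\in R_a^*$ and $q\in R_b^*$ occur together in a realisation. If $a\prec b$,
then $x(p)<x(q)$ for all such choices, and the case $b\prec a$ is symmetric. Otherwise,
$p$ and $q$ always lie on a common hull and have the same $x$-coordinate, so $p=q$.

(iii) Any points chosen from the three regions lie, in this order, on the hull of a
realisation, and this hull is concave.
\end{proof}

Let $z_0,\dots,z_{h+1}$ be the distinct points of $P$ on $\CH(P)$ from left to right,
including the sentinels. For $0\le j\le h$, let $Z_j$ consist of those of
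$z_{j-1},z_j,z_{j+1},z_{j+2}$ that exist. The edge $z_jz_{j+1}$ is \emph{hot} if
$p_i\in Z_j$ for some essential polygon $R_i$, and \emph{cold} otherwise. There are at
most $4r$ hot edges.

\begin{lemma}\label{lem:cold}
If the edge of $\CH(P)$ above $x$ is cold, then $g_F(x)=g_{F^*}(x)$.
\end{lemma}

\begin{proof}
Clearly $g_F\le g_{F^*}$. Let $z_jz_{j+1}$ be the edge above $x$, and let
$I=\{i:p_i\in Z_j\}$. Given any $P'\sim F$, let $P''$ agree with $P'$ on $I$ and with
$P$ elsewhere. No essential polygon has its index in $I$, so $P''\sim F^*$.

As $F^*$ is finished, the indices in $I$ are consecutive along $\CH(P'')$, just as they
are along $\CH(P)$. They thus span a subchain of $\CH(P'')$ whose edges join points of
$P'$. If $j=0$, this chain starts at the left sentinel. Otherwise it starts in a region
$R_i^*$ with $p_i=z_{j-1}$, which lies strictly left of $z_j$ by
Lemma~\ref{lem:finished}(ii). Symmetrically, it ends at the right sentinel or strictly
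right of $z_{j+1}$. So the edge of $\CH(P'')$ above $x$ joins two points of $P'$, which
gives $g_{F^*}(x)\le f_{P''}(x)\le f_{P'}(x)$. Now minimise over $P'$.
\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:main} has at most $5r$ rounds.
\end{lemma}

\begin{proof}
A round retrieves the polygons of its defect, so at most $r$ rounds have a defect that
involves an essential polygon. Consider the start of any other round, with defect
$(u,v,w)$. Let $a,b,c$ be indices of its three regions. By
Observation~\ref{obs:contained}, these regions are contained in $R_a^*,R_b^*,R_c^*$.

Suppose that $a,b,c\in H$. The regions of $u$ and $v$ are different, and coinciding
point regions count as one. So $a\ne b$, and $R_a^*$ and $R_b^*$ are not the same single
point. Since $x(u)\le x(v)$, Lemma~\ref{lem:finished}(ii) gives $a\prec b$. Likewise
$b\prec c$. By Lemma~\ref{lem:finished}(iii) the three regions form a cap, a
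contradiction.

Hence some $q\in\{u,v,w\}$ lies in a region $R_i^*$ with $i\notin H$. Put $x=x(q)$.
Since $q$ is live, Lemmas~\ref{lem:floor} and~\ref{lem:finished}(i) give
\[
 g_F(x)\;\le\;\varphi(x)\;\le\;y(q)\;<\;g_{F^*}(x)\;\le\;f_P(x).
\]
So the edge of $\CH(P)$ above $x$ is hot by Lemma~\ref{lem:cold}, and $\varphi$ does not
yet equal $f_P$ on its slab. This round calls $\Expose(x)$, after which the two stay
equal there. Each of the at most $4r$ hot edges therefore accounts for at most one round.
\end{proof}

It remains to count the retrievals inside \Expose{}. Call a step \emph{essential} if it
retrieves an essential polygon, and \emph{ordinary} otherwise.

\begin{lemma}\label{lem:expose}
The ordinary steps of one call $\Expose(x)$ retrieve at most three polygons in total.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of polygons of $F^*$ with index in $H$. By
Lemma~\ref{lem:finished}(ii), their projections to the $x$-axis are disjoint intervals.

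Consider an ordinary step with edge $st$. Let $a$ be the index of the polygon chosen at
$s$, or of the point region $s$ if none is chosen. Define $b$ likewise for $t$. By
Observation~\ref{obs:contained}, $s\in R_a^*$ and $t\in R_b^*$. Both points lie on or
above $\CH(P)$, so $a,b\in H$ by Lemma~\ref{lem:finished}(i). In particular, the chosen
polygons belong to $\mathcal H$.

No $R_c\in\mathcal H$ lies strictly right of $s$ and strictly left of $t$. Otherwise
$a\prec c\prec b$, and all of $R_c$ lies on or above $st$, by
Lemma~\ref{lem:finished}(ii) and~(iii). But $R_c$ contains a vertex of $V(G)$, whether
or not it has been retrieved. This contradicts that $st$ is an edge of $\OCH(G)$.

Since $x(s)\le x<x(t)$, the interval of a chosen polygon is therefore the interval of
$\mathcal H$ that contains $x$, the nearest one left of $x$, or the nearest one right of
$x$. These three candidates do not depend on the step.
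\end{proof}

\begin{theorem}\label{thm:strategy}
Algorithm~\ref{alg:main} reconstructs $\CH(P)$ with at most $62r(F,P)$ retrievals.
\end{theorem}

\begin{proof}
The algorithm stops by Lemma~\ref{lem:rounds}, and its output is correct by
Lemma~\ref{lem:correct}. The defects cost at most $15r$ retrievals. There are at most
$r$ essential steps, which cost at most $2r$. There are at most $15r$ calls of
\Expose{}, whose ordinary steps cost at most $45r$ by Lemma~\ref{lem:expose}.
\end{proof}

\section{A reconstruction program for simple $k$-gons}\label{sec:program}

To run Algorithm~\ref{alg:main}, we need the initial floor, the edge of $\OCH(G)$ above
a given $x$, and a defect of $\Lambda$. We first compute and store the convex hull of
each region, in $O(m\log m)$ total time.

\begin{lemma}\label{lem:inner}
The function $g_F$ has $O(m)$ linear pieces. It can be computed in
$O(m\,\alpha(m)\log m)$ time and $O(m)$ space.
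\end{lemma}

\begin{proof}
For $\tau\in[-1,1]$, let $\ell_i(\tau)=\min_{p\in R_i}(y(p)-\tau x(p))$. This function
has at most $k$ linear pieces, which we read off the convex hull of $R_i$. Let
$\lambda=\max_{1\le i\le n}\ell_i$. The points of a realisation are chosen
independently, so exchanging the minimum over $P'$ with the minimum
in~\eqref{eq:hull} gives
\[
 g_F(x)=\min_{-1\le\tau\le1}\big(\tau x+\lambda(\tau)\big).
\]
For fixed $x$, this minimises a linear function over the graph of $\lambda$. So the
pieces of $g_F$ correspond, in order of slope, to the corners of the lower convex hull
of that graph. The graph is covered by at most $m$ segments, and a segment contains at
most two corners of a convex chain. Thus the lower hull of the graph, or of any prefix
of it, has at most $2m$ corners.

We compute $\lambda$ by merging the $\ell_i$ pairwise along a balanced binary tree. By
Fact~\ref{fact:hs}, each level takes $O(m\,\alpha(m))$ time. To use linear space, we run
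all merges together from left to right: each node holds only the current piece of each
child, and requests the next piece when it needs it. We feed the endpoints of the pieces
of $\lambda$ to Graham's scan~\cite{Gra72} as they appear. Its stack is the lower hull
of a prefix, and so has size $O(m)$.
\end{proof}

\begin{lemma}\label{lem:outer}
We can store $V(G)$ in $O(m)$ space, with $O(\log^2m)$ time per vertex insertion or
deletion, such that the edge of $\OCH(G)$ above any $x$, and a polygon with a vertex at
each endpoint if there is one, can be found in $O(\log m)$ time.
\end{lemma}

\begin{proof}
We keep $V(G)$ in a lexicographically sorted search tree. This tree finds a polygon or
the point region at a given position, and the highest vertex with a given
$x$-coordinate. We store these highest vertices in the structure of
Fact~\ref{fact:ovl}, after mapping $(x,y)$ to $(x,y-\varepsilon x^2)$ for a symbolic
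infinitesimal $\varepsilon>0$. The map lifts the middle point of each collinear triple
above the segment between the other two, and preserves all other orientations. So the
stored corners are exactly the points on the original upper hull, collinear ones
included. Binary search finds the part with original slopes in $[-1,1]$, and then the
edge or ray above $x$.
\end{proof}

\begin{lemma}\label{lem:list}
We can store $\Lambda$ in $O(m)$ space such that inserting a vertex, or deleting a
contiguous range of vertices, takes $O(\log^2m)$ time, and a defect is available in
constant time if one exists.
\end{lemma}

\begin{proof}
Three regions $A,B,C$ form a cap if and only if $A$ lies strictly left of $B$, $B$ lies
strictly left of $C$, and no vertex of $B$ lies strictly below the upper common tangent
of $A$ and $C$. Indeed, this tangent contains one segment from $A$ to $C$, and all other
such segments lie on or below it. If $A$ or $C$ is a sentinel, the tangent is the upper
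supporting line of the other region with slope $1$ or $-1$, respectively. If both are
sentinels, there is nothing to check. By Fact~\ref{fact:ovl} and binary search on the
stored hulls, the test takes $O(\log m)$ time.

We keep $\Lambda$ in the leaves of a balanced tree that supports split and join. For the
sublist below it, each node stores one vertex from each of the first two and the last
two blocks, and one defect if there is any. Three consecutive blocks of a node either
all occur in one child, or occur among the last two blocks of its left child and the
first two of its right child. (The two middle blocks fuse if their labels agree.) So the
data of a node follows from that of its children with at most two cap tests. Each
operation recomputes $O(\log m)$ nodes.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ consist of $n$ regions, each a point or a simple polygon with at most $k$
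vertices. After $O(kn\log^2(kn))$ preprocessing time, we can reconstruct $\CH(P)$ for
any $P\sim F$ with $\Theta(r(F,P))$ retrievals in $O(1+r(F,P)\cdot k\log^2(kn))$ time.
Both phases are deterministic and use $O(kn)$ space.
\end{theorem}

\begin{proof}
During preprocessing we compute $\varphi=g_F$ by Lemma~\ref{lem:inner} and store its
pieces in a balanced search tree. We then build the structures of
Lemmas~\ref{lem:outer} and~\ref{lem:list} with $O(m)$ insertions. During reconstruction
we run Algorithm~\ref{alg:main}, which changes these structures in two ways.

\emph{Retrieving $R_i$.} We delete the vertices of $R_i$ from $V(G)$, and from $\Lambda$
where present. If $p_i$ is already a point region, we add the index $i$ to it. Otherwise
we insert $p_i$ into $V(G)$, and also into $\Lambda$ if it lies on or above the floor.
This takes $O(k\log^2m)$ time.

\emph{Raising the floor to $st$.} We update $\varphi$ with $O(1)$ splits and joins, which
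adds at most two pieces. Only vertices in the slab of $st$ can change their status. The
vertex $s$ lies on $\CH(P)$, so it was live and stays live. Every other vertex in the
slab lies strictly below $st$, because $st$ is an edge of $\OCH(G)$ and no polygon has a
vertex at $s$. So we delete at most two contiguous ranges from $\Lambda$, in
$O(\log^2m)$ time.

By Lemma~\ref{lem:rounds} and Theorem~\ref{thm:strategy}, there are $O(r(F,P))$ rounds,
steps, retrievals, and changes of the floor. This gives the time bound. As
$r(F,P)\le n$, the floor always has $O(m)$ pieces, which gives the space bound. Finally,
no algorithm reaches a finished family with fewer than $r(F,P)$ retrievals.
\end{proof}

\appendix
\section{Related work}\label{app:related}

\paragraph{The algorithm by de Berg et al.~\cite{BHRRW25}.}
The problem statement, the treatment of collinear and coinciding points, and the use of
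a dynamic hull on $V(G)$ come from their paper. Our cap test combines their tests for
vertical separation and for spanning chains. We use none of their lemmas.

Their most expensive test asks whether an edge of the outer hull is \emph{occupied},
meaning that the convex hull of its two regions contains a vertex of a third. The answer
can depend on any region of the family, and one retrieval can change it for many edges.
Algorithm~\ref{alg:main} has no such test. A third vertex that can reach the hull is
live, so it is already in $\Lambda$, where the cap test sees its region.

\paragraph{The algorithm by L\"offler and Raichel~\cite{LR25}.}
They preprocess disks of bounded ply into a \emph{supersequence}, which contains the
hull of every realisation as a subsequence. Our list $\Lambda$ plays a similar role.
Their running time depends on the number of disks that matter for some realisation, and
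not on $r(F,P)$.

\paragraph{Other ingredients.}
The Pareto front algorithm of~\cite{Pareto26} discards the regions below an inner front
of the original family, and moves much of its work into preprocessing. Finding the hull
edge above a vertical line and discarding everything beneath it is the basic step of
Kirkpatrick and Seidel~\cite{KS86}; \Expose{} performs this step on imprecise points.
Symbolic perturbation, used in Lemma~\ref{lem:outer}, is a standard
technique~\cite{EM90}.

\end{document}
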